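\documentclass[11pt,reqno]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[authoryear,round]{natbib}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{assu}{Assumption}
\theoremstyle{remark}
\newtheorem{rema}{Remark}

\renewcommand{\P}{\mathbb P}
\renewcommand{\d}{\mathrm d}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ha}{\mathcal H^1}

\title{On the convergence of a perimeter estimator for pixelated excursion sets: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the estimator of Cotsakis, Di Bernardino and Opitz for the perimeter of an excursion set of a smooth planar random field observed as a binary image. For pixels of width $\epsilon$ grouped into $m\times m$ blocks, we give a short proof that its error is almost surely $O\big(1/m+(m\epsilon)^2\big)$. This contains their strong consistency theorem, rate included, and needs one hypothesis fewer. In each block the level curve is written as a graph. The pixel counts then become counts of lattice points in intervals, and the remaining error is the gap in Jensen's inequality. An example shows that the rate is attained.
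\end{abstract}

\section{Introduction}

The perimeter of an excursion set measures how fragmented the region is on which a random field exceeds a threshold. Together with the area and the Euler characteristic, it is one of the basic geometric summaries of a planar field \citep{AT}. Often the data record only which sites of a square grid lie above the threshold, and the perimeter has to be recovered from this binary image.

Counting the sides that separate black pixels from white ones does not recover it. For isotropic fields the rescaled count is too large by a factor $4/\pi$ on average \citep{BD}; see \citet{CDD} for other tessellations and dimensions. Convergent length estimators in digital geometry look at many pixels at once, and are compared in \citet{CK}. Polygonal estimators whose sides span a growing number of pixels are studied by \citet{MB14,MB17} for graphs of functions, and by \citet{LMBT} for closed curves.

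\citet{CDO}, hereafter CDO, count horizontal and vertical sides separately in each block of $m\times m$ pixels, and add up the Euclidean norms of the resulting pairs. Their main consistency result (Theorem~1; we follow the numbering of the arXiv version) says that the error is almost surely $o(1/g_n)$ for every $g_n=o(m_n)$ when $m_n$ is of order $\epsilon_n^{-2/3}$. The estimator has since been used for spatial extremes \citep{CaDO}. The proof in CDO is the only one we know. It relies on the positive reach of the excursion set and of its complement, on a covering lemma, and on Schwarz's comparison theorem for curves of bounded curvature. It also treats separately the blocks in which the level curve has two components, by completing the curve in a neighbouring block.

Here we prove that theorem using only the implicit function theorem, compactness and Taylor's formula. We keep from CDO the plan of working block by block and of comparing the two counts with the variations of the curve along the two axes. The simplification comes from describing the curve in a block as the graph of a function $\varphi$ over a set $A$. The two counts then approximate $|A|$ and $\int_A|\varphi'|$, and the geometric error is
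\[
\int_A\sqrt{1+\varphi'^2}\;-\;\Big\|\Big(|A|,\int_A|\varphi'|\Big)\Big\|_2 .
\]
This is the gap in Jensen's inequality for $q\mapsto\sqrt{1+q^2}$. It is quadratic in the oscillation of $|\varphi'|$, \emph{whether or not $A$ is connected}, so one estimate serves for all blocks, including those on the border of the window. The quadratic behaviour of such a gap is classical: it is that of De Giorgi's excess in the theory of minimal surfaces \citep[see][]{Giusti}.

Section~\ref{sec:defs} fixes the hypotheses and recalls the estimator. Section~\ref{sec:main} states the result on a fixed domain, followed by a complement on growing domains. Section~\ref{sec:example} shows on an example that the rate cannot be improved. The proofs are in Section~\ref{sec:proofs}, and a brief discussion closes the paper.

\section{Definitions and Notation}\label{sec:defs}

We write $\Ha$ for the one-dimensional Hausdorff measure. For $A\subset\R$, its Lebesgue measure is $|A|$ and its closure is $\bar A$. Fix a window $T:=[-t,t]^2$, with $t>0$, and a level $u\in\R$.

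\begin{assu}\label{ass:smooth}
The sample paths of the random field $X=\{X(s):s\in\R^2\}$ are of class $C^2$.
\end{assu}

\begin{defi}
The excursion set is $E_X(u):=\{s\in\R^2:X(s)\ge u\}$, and its perimeter in $T$ is $P_X^T(u):=\Ha\big(T\cap\partial E_X(u)\big)$.
\end{defi}

Subscripts on $X$ denote partial derivatives.

\begin{assu}\label{ass:reg}
Almost surely, at every $s\in T$ with $X(s)=u$,
\begin{enumerate}
\item[(i)] $\nabla X(s)\neq0$;
\item[(ii)] for $k=1,2$, the numbers $X_k(s)$ and $X_{kk}(s)$ are not both zero.
\end{enumerate}
\end{assu}

These are the first and third conditions in Assumption~2 of CDO. Their second condition, on the restriction of $X$ to $\partial T$, will not be needed.

\subsection{The sampling grid}

A pixel width $\epsilon>0$ is \emph{admissible} for $T$ if $M:=2t/\epsilon+1$ is an integer. The \emph{sites} are the points $s_{i,j}:=(-t+i\epsilon,-t+j\epsilon)$ for $0\le i,j\le M-1$, so admissibility means that the vertices of $T$ are sites. A site is \emph{black} if $X(s_{i,j})\ge u$, and \emph{white} otherwise; we set $\zeta_{i,j}:=1$ or $0$ accordingly. An \emph{edge} is a closed segment joining two sites at distance $\epsilon$. It is \emph{mixed} if its ends differ in colour.

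\subsection{Definition of the estimator}

\begin{defi}[CDO]\label{def:est}
Let $m\in\N^+$. For multiples $a,b$ of $m$ in $\{0,\dots,M-1\}$, put
\begin{align*}
N_h(a,b)&:=\sum_{i=a}^{(a+m-1)\wedge(M-1)}\ \sum_{j=b}^{(b+m-1)\wedge(M-2)}|\zeta_{i,j}-\zeta_{i,j+1}|,\\
N_v(a,b)&:=\sum_{i=a}^{(a+m-1)\wedge(M-2)}\ \sum_{j=b}^{(b+m-1)\wedge(M-1)}|\zeta_{i,j}-\zeta_{i+1,j}|,
\end{align*}
and
\[
\hat P^{(2)}_X(\epsilon,m;T,u):=\epsilon\sum_{a,b}\big\|\big(N_h(a,b),N_v(a,b)\big)\big\|_2 .
\]
\end{defi}

Let $I_a:=[-t+a\epsilon,\,-t+(a+m)\epsilon)\cap[-t,t]$. The \emph{blocks} $I_a\times I_b$ form a partition of $T$. Those in the last row or column may be thinner than the others, or reduce to a segment or a point. For any block $I\times J$, the two sums above say that
\begin{equation}\label{eq:counts}
\begin{aligned}
N_h&=\#\{\text{mixed vertical edges contained in } I\times\bar J\},\\
N_v&=\#\{\text{mixed horizontal edges contained in } \bar I\times J\}.
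\end{aligned}
\end{equation}
(A vertical edge crosses a horizontal pixel side, which explains the subscripts.)

\section{Main Results}\label{sec:main}

\subsection{On a fixed domain}

\begin{theo}\label{thm:main}
Under Assumptions~\ref{ass:smooth} and~\ref{ass:reg}, for almost every sample path there are constants $\delta>0$ and $L<\infty$ such that
\begin{equation}\label{eq:main}
\big|\hat P^{(2)}_X(\epsilon,m;T,u)-P_X^T(u)\big|\le L\Big(\frac1m+(m\epsilon)^2\Big)
\end{equation}
for all admissible $\epsilon$ and all $m\in\N^+$ with $m\epsilon\le\delta$. In particular, let $m_n\to\infty$ and let each $\epsilon_n$ be admissible.
\begin{enumerate}
\item[(a)] If $m_n\epsilon_n^{2/3}$ has a finite limit, then for every sequence $g_n=o(m_n)$,
\[
g_n\big|\hat P^{(2)}_X(\epsilon_n,m_n;T,u)-P_X^T(u)\big|\stackrel{\mathrm{a.s.}}{\longrightarrow}0 .
\]
\item[(b)] If $m_n\epsilon_n\to0$, then $\hat P^{(2)}_X(\epsilon_n,m_n;T,u)\stackrel{\mathrm{a.s.}}{\longrightarrow}P_X^T(u)$.
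\end{enumerate}
\end{theo}

Part (a) contains Theorem~1 of CDO, and part (b) their Corollary~1. The proof is given in Section~\ref{sec:proofs}.

\subsection{On a growing domain}

The following complement plays no part in the proof of Theorem~\ref{thm:main}. Let $T_n:=[-nt,nt]^2$.

\begin{prop}\label{prp:grow}
Suppose that Assumption~\ref{ass:smooth} holds, that Assumption~\ref{ass:reg} holds on every $T_n$, and that $\E[P_X^{T_n}(u)]=O(n^2)$. Let $m_n/n\to\infty$. Then there are deterministic $\eta_n>0$ such that, whenever $\epsilon_n\le\eta_n$ is admissible for $T_n$,
\[
\frac{\hat P^{(2)}_X(\epsilon_n,m_n;T_n,u)-P_X^{T_n}(u)}{2tn}\stackrel{\P}{\longrightarrow}0 .
\]
\end{prop}

\begin{rema}
The moment condition holds if $X$ is stationary and $P_X^T(u)$ is integrable, because $T_n$ is a union of $n^2$ translates of $T$. By Slutsky's theorem, any central limit theorem for the true perimeter with normalization $2tn$, at one level or at finitely many, then passes to the estimator. This is also how CDO deduce their Theorem~2 from their Proposition~2. Their condition on $\epsilon_n$, stated in terms of reach, is replaced here by an unspecified threshold. Proposition~\ref{prp:grow} is therefore a variant of their growing-domain result, and we do not claim to recover that result as stated.
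\end{rema}

\section{A worked example}\label{sec:example}

Take $X(s)=s_2-s_1$ and $u=0$, so that both assumptions hold and $P_X^T(0)=2\sqrt2\,t$. Let $m_n=n^2$ and $\epsilon_n=2t/n^3$, which makes $m_n\epsilon_n^{2/3}$ constant. The site $s_{i,j}$ is black exactly when $j\ge i$. Each of the $n$ full blocks on the diagonal has $(N_h,N_v)=(m_n-1,m_n)$, the block immediately to its right has $(1,0)$, and every other block has $(0,0)$. Hence
\[
m_n\big(\hat P^{(2)}_X(\epsilon_n,m_n;T,0)-P_X^T(0)\big)
=2t\Big(\sqrt{(m_n-1)^2+m_n^2}+1-\sqrt2\,m_n\Big)\longrightarrow(2-\sqrt2)\,t .
\]
Thus Theorem~\ref{thm:main}(a) fails for $g_n=m_n$.

\section{Proofs}\label{sec:proofs}

We first treat a single block, in which the excursion set is the region above a graph.

\begin{lemm}\label{lem:block}
Let $I,J$ be bounded intervals with endpoints in $\epsilon\Z$, each endpoint included or not, and let $|I|\le h$. Let $\varphi\in C^2(\bar I)$ satisfy $|\varphi'|\le2$ and $|\varphi''|\le K$, and suppose that $\varphi'$ has at most one zero. Colour a point $(x,y)$ of $\epsilon\Z^2\cap(\bar I\times\bar J)$ black if $y\ge\varphi(x)$, and white otherwise. Define $N_h,N_v$ by~\eqref{eq:counts}, and let $\ell$ be the length of the part of the graph of $\varphi$ lying in $I\times J$. Then
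\[
\big|\,\epsilon\|(N_h,N_v)\|_2-\ell\,\big|\le6\epsilon+\tfrac12K^2h^2\ell .
\]
\end{lemm}

\begin{proof}
Write $\bar J=[c,d]$ and put
\[
A:=\{x\in I:c<\varphi(x)\le d\},\qquad V:=\int_A|\varphi'|,\qquad F(q):=\sqrt{1+q^2}.
\]
The function $\varphi$ has at most two monotone pieces, both strictly monotone. So $A$ is a disjoint union of at most two intervals, and it differs from $\{x\in I:\varphi(x)\in J\}$ by a finite set. In particular $\ell=\int_AF(|\varphi'|)$. Recall that the number of points of $\epsilon\Z$ in a bounded interval $W$ is within $1$ of $|W|/\epsilon$.

\smallskip\noindent\emph{Columns.}
The column at $x\in I\cap\epsilon\Z$ contains one mixed edge if $(x,c)$ is white and $(x,d)$ is black, that is, if $x\in A$. Otherwise it contains none. Hence
\begin{equation}\label{eq:col}
\big|\epsilon N_h-|A|\big|\le2\epsilon .
\end{equation}

\noindent\emph{Rows.}
Cut $\bar I$ at points of $\epsilon\Z$ into at most three intervals $[\alpha,\beta]$, so that $\varphi$ is monotone on each, except perhaps on one of length $\epsilon$. Over any of them, the row at height $y\in J\cap\epsilon\Z$ contains at most one mixed edge. It contains one exactly when $(\alpha,y)$ and $(\beta,y)$ differ in colour, that is, when $y$ lies in the interval
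\[
W:=J\cap\big[\varphi(\alpha)\wedge\varphi(\beta),\ \varphi(\alpha)\vee\varphi(\beta)\big).
\]
So the contribution of $[\alpha,\beta]$ to $\epsilon N_v$ is within $\epsilon$ of $|W|$. Where $\varphi$ is monotone, substitution gives $|W|=\int_{A\cap[\alpha,\beta]}|\varphi'|$. On the exceptional interval, both of these numbers lie in $[0,2\epsilon]$. Adding up,
\begin{equation}\label{eq:row}
|\epsilon N_v-V|\le3\epsilon+2\epsilon=5\epsilon .
\end{equation}

\noindent\emph{Length.}
We claim that
\begin{equation}\label{eq:jensen}
0\le\ell-\|(|A|,V)\|_2\le\tfrac12K^2h^2\ell .
\end{equation}
If $|A|=0$, all terms vanish. Otherwise let $p:=V/|A|$ be the mean of $|\varphi'|$ on $A$, so that $\|(|A|,V)\|_2=|A|F(p)$. Since $|\varphi'|$ is $K$-Lipschitz, it stays within $Kh$ of $p$. As $0\le F''\le1$, Taylor's formula gives
\[
0\le F(|\varphi'|)-F(p)-F'(p)\big(|\varphi'|-p\big)\le\tfrac12K^2h^2 .
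\]
Integrate over $A$. The linear term drops out, and \eqref{eq:jensen} follows because $|A|\le\ell$.

The lemma now follows from \eqref{eq:col}--\eqref{eq:jensen} and the triangle inequality, since $\|(2,5)\|_2<6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a sample path satisfying both assumptions. Write $h:=m\epsilon$, abbreviate the estimator and the perimeter to $\hat P$ and $P$, and let $Z$ be the compact set $\{s\in T:X(s)=u\}$. If $Z$ is empty then $\hat P=P=0$, so assume that it is not. Move the origin to the corner $s_{0,0}$, so that the sites lie in $\epsilon\Z^2$. A quarter turn about the origin preserves this lattice and Assumption~\ref{ass:reg}, and merely exchanges the two counts in~\eqref{eq:counts}.

\smallskip\noindent\emph{Local graphs.}
Let $z=(z_1,z_2)\in Z$. By Assumption~\ref{ass:reg}(i), after some quarter turns we have $X_2(z)>0$ and $|X_1(z)|\le X_2(z)$. The implicit function theorem gives a bounded open rectangle $U=U_1\times U_2$ containing $z$, and a $C^2$ function $\varphi:U_1\to U_2$, such that
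\[
X(x,y)-u\quad\text{has the sign of}\quad y-\varphi(x)\qquad\text{on }U .
\]
In particular, $U\cap Z$ lies on the graph of $\varphi$, and this graph is $U\cap\partial E_X(u)$. We have $\varphi'(z_1)=-X_1(z)/X_2(z)\in[-1,1]$. If this number is zero, then $\varphi''(z_1)=-X_{11}(z)/X_2(z)$, which is nonzero by Assumption~\ref{ass:reg}(ii). After shrinking $U_1$, we may therefore assume that $|\varphi'|\le2$, that $\varphi''$ is bounded, and that $\varphi'$ has no zero other than possibly $z_1$.

Finitely many of these rectangles, say $R$, cover $Z$; this shows that $P<\infty$. Let $K$ bound all the corresponding $|\varphi''|$. By compactness there is $\delta>0$ such that every disc of radius $2\delta$ centred on $Z$ lies in one of the $R$ rectangles. None of $R$, $K$, $\delta$ depends on $\epsilon$ or $m$.

\smallskip\noindent\emph{Summation.}
Let $h\le\delta$. Call a block \emph{active} if its closure meets $Z$, and let $Q$ be the number of active blocks. On the closure of any other block, $X-u$ has a constant nonzero sign, so that block contributes to neither $\hat P$ nor $P$. The closure of an active block has diameter less than $2\delta$. It therefore lies in one of the rectangles, and Lemma~\ref{lem:block} applies to the block. Since the blocks partition $T$,
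\begin{equation}\label{eq:sum}
|\hat P-P|\le6\epsilon Q+\tfrac12K^2h^2P .
\end{equation}
In its own coordinates, each of the $R$ graphs has slope at most $2$ in absolute value. It thus meets the closures of at most four blocks in each of the at most $2t/h+1$ columns of blocks. Hence $\epsilon Q\le4R(2t+\delta)/m$, and \eqref{eq:main} follows.

Part (b) is immediate from \eqref{eq:main}. In part (a), $m_n^3\epsilon_n^2$ is bounded, so $(m_n\epsilon_n)^2=O(1/m_n)$. Thus \eqref{eq:main} applies for large $n$ and bounds the error by $O(1/m_n)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:grow}]
We keep the notation above and first bound $Q$ in terms of $P$. For each active block, take an open disc of radius $h$ centred at a point of $Z$ in its closure. One of the graphs passes through the centre and leaves the disc on both sides, so the disc contains a length at least $2h$ of $\partial E_X(u)$. An open square of side $2h$ meets the closures of at most nine blocks, so no point lies in more than nine discs. Therefore $2hQ\le9\,\Ha(Z_h\cap\partial E_X(u))$, where $Z_h$ is the open $h$-neighbourhood of $Z$. This last measure is finite for $h\le\delta$, and it decreases to $P$ as $h\to0$. For fixed $m$, \eqref{eq:sum} now gives
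\[
\limsup_{\epsilon\to0}|\hat P-P|\le\frac{27P}{m}\qquad\text{a.s.},
\]
where $\epsilon$ runs through the countable set of admissible values.

Apply this with $T_n$ and $m_n$, and put $Y_n:=1+27P_X^{T_n}(u)/m_n$. We can choose $\eta_n>0$ such that, with probability at least $1-1/n$, the error is at most $Y_n$ for all admissible $\epsilon\le\eta_n$. Since $\E[Y_n]/n=1/n+O(n/m_n)\to0$, Markov's inequality completes the proof.
\end{proof}

\section*{Discussion}

The two terms in \eqref{eq:main} have separate origins. The term $1/m$ comes from rounding, which costs a bounded number of pixels in each of $O(1/(m\epsilon))$ blocks. The term $(m\epsilon)^2$ is the Jensen gap. Balancing them gives the choice of $m$ of order $\epsilon^{-2/3}$ made in CDO. Assumption~\ref{ass:reg}(ii) serves only to limit the number of monotone pieces in a block.

The constants $\delta$ and $L$ depend on the sample path and on the window. An explicit threshold in Proposition~\ref{prp:grow} would require tail bounds for $1/\delta$ and $K$, which we have not pursued. In higher dimensions, the Taylor argument behind \eqref{eq:jensen} does not depend on the shape of $A$, but the counting step would need a new idea, since $A$ is no longer a union of two intervals.

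\end{document}
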